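\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\vp}{\varepsilon}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\ovx}{\mathbin{\overline{\times}}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{AMENABLE ACTIONS AND BOUNDED APPROXIMATION IN CROSSED PRODUCTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that amenability of an action is characterized by the behavior of
Haagerup's approximation constant in crossed products. Every locally compact
group $G$ has a compact $G$-space $\Omega$ with the following property. If an
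action of $G$ on a $C^*$-algebra $\cl A$ is amenable, then the reduced crossed
products of $\cl A$ and of $\cl A\otimes C(\Omega)$ have the same constant as
$\cl A$. If it is not amenable, then the crossed product of
$\cl A\otimes C(\Omega)$ fails even the Banach space bounded approximation
property. In particular, the amenable groups are the only locally compact groups
whose actions, or whose coactions, always preserve the constant.
\end{abstract}

\noindent 2020 Mathematics Subject Classification Numbers: 46L55, 46L07, 46B28

\section{Introduction}\label{sec1}

The Haagerup constant $\Lambda(\cl A)$ of a $C^*$-algebra $\cl A$ is the infimum
of those $K$ for which the identity map is a point norm limit of finite rank maps
of completely bounded norm at most $K$. When it is finite, $\cl A$ has the
{\it completely bounded approximation property} (CBAP), \cite{DH,H2}. Bounding
only the operator norms gives the {\it bounded approximation property} (BAP),
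which depends on nothing but the underlying Banach space. Extending the discrete
case of \cite{SS2}, Nilsen and Smith, \cite{NS}, proved that
\begin{equation}\label{eq1.1}
\Lambda(\cl A\times_rG)=\Lambda(\cl A)
\end{equation}
for every action of an amenable locally compact group $G$, together with the
corresponding equality for coactions. They used an example of Haagerup to show
that (\ref{eq1.1}) fails for $SL(2,\bb Z)$. Two problems remain: to replace
amenability of the group by amenability of the action, and to decide whether that
hypothesis is necessary.

The first problem is accessible through the recent theory of amenable actions,
\cite{BC,BEW,OS}; see \cite{AM} for discrete groups, and \cite{M,MP} for related
permanence results. On the second, the closest work is Ozawa's theorem, \cite{O},
which improved on \cite{OP}: a non-trivial wreath product by a non-amenable
discrete group $G$ is never weakly amenable. Hence $C(\{-1,1\}^G)\times_rG$ fails
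the CBAP. The arguments of those papers rely on a trace or on multipliers of a
group, and neither is available for a general coefficient algebra. Non-discrete
groups present a further difficulty, since $C^*_r(SL(3,\bb R))$ is nuclear
although the group is not even weakly amenable, \cite{H2}.

Our main result, Theorem~\ref{thm5.3}, solves both problems with no restriction
on $G$ or $\cl A$. There is a compact $G$-space $\Omega$, depending only on $G$,
such that for every action $\alpha$ of $G$ on $\cl A$,
\begin{equation}\label{eq1.2}
\Lambda\big((\cl A\otimes C(\Omega))\times_rG\big)=
\begin{cases}
\Lambda(\cl A)&\text{if $\alpha$ is amenable,}\\
\infty&\text{if $\alpha$ is not amenable.}
\end{cases}
\end{equation}
In the first case (\ref{eq1.1}) also holds. In the second case the crossed
product does not even have the BAP, and neither does the full crossed product.
Any compact model of a certain Gaussian action will serve as $\Omega$, as will
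$\{-1,1\}^G$ when $G$ is infinite and discrete. It follows that the theorems of
Nilsen and Smith for actions and for coactions each characterize the amenable
locally compact groups (Corollary~\ref{cor5.5}). Buss and Ferraro, \cite{BF},
have given a different tensor product test for amenability, which compares full
and reduced crossed products and uses a test algebra depending on $\alpha$.

The second section collects the background. The third treats amenable actions by
the factorization method of \cite{NS}, using maps which go back to Exel and Ng,
\cite{EN}. The substance of the paper is the converse. In the fourth section we
prove an equivariant form of a theorem of Haagerup, which converts a completely
bounded extension of a representation into a weak containment of standard forms.
In the fifth we build such an extension from finite rank maps which are merely
bounded. The result is a relative form of the weak compactness of \cite{OP}, and
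for $\Omega$ this forces $\alpha$ to be amenable. The last section explains why
neither $\Omega$ nor boundedness can be dispensed with, and shows that
$C(\Omega)$ may be replaced by the Cuntz algebra $\cl O_2$ when $G$ is second
countable.

\section{Preliminaries}\label{sec2}

Throughout, $G$ is a locally compact group with left and right regular
representations $\lambda$ and $\rho$. All $C^*$-algebras are non-zero, $\otimes$
is the minimal tensor product, and $\ovt$ is the von~Neumann tensor product.
Tensor products carry diagonal actions, and $G$ acts on $L^\infty(G)$ by left
translation. Conditional expectations need not be normal. We make no
separability assumptions.

Let $\gamma$ be a point $w^*$-continuous action of $G$ on a von~Neumann algebra
$\cl Q$. Define $\pi\colon\cl Q\to L^\infty(G)\ovt\cl Q$ by
$\pi(x)(t)=\gamma_{t^{-1}}(x)$. The crossed product $\cl Q\ovx G$ is the
von~Neumann subalgebra of $B(L^2(G))\ovt\cl Q$ generated by $\pi(\cl Q)$ and the
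unitaries $\lambda_s\otimes1$, which we write as $\lambda_s$. Its elements are
fixed by the automorphisms
\begin{equation}\label{eq2.1}
\theta_g=\Ad\rho_g\otimes\gamma_g,\qquad g\in G.
\end{equation}

An action on a von~Neumann algebra with center $\cl Z$ is {\it amenable} if there
is an equivariant conditional expectation of $L^\infty(G)\ovt\cl Z$ onto $\cl Z$;
see Theorem~1.1 of \cite{BC} for the equivalence with the original definition.
An action $\alpha$ on a $C^*$-algebra $\cl A$ is {\it amenable} if its extension
to $\cl A''_\alpha$ is amenable, where $\cl A''_\alpha$ is the $w^*$-closure of
$\cl A$ in the second dual of the full crossed product, \cite{BEW}. All actions of
amenable groups are amenable, and the action on $\bb C$ is amenable only when $G$
is. By Theorems~2.13 and 3.2 of \cite{OS}, $\alpha$ is amenable if and only if
there is a net $\{\xi_i\}$ in $C_c(G,\cl A)$ such that
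\begin{equation}\label{eq2.2}
\Big\|\int\xi_i(t)^*\xi_i(t)\,dt\Big\|\le1,\qquad
\lim_i\Big\|\int\xi_i(t)^*a\,\alpha_s(\xi_i(s^{-1}t))\,dt-a\Big\|=0
\end{equation}
for each $a\in\cl A$, uniformly for $s$ in compact sets.

Following \cite{NS}, a pair $(\cl A,\cl B)$ has the {\it completely contractive
factorization property} (CCFP) if the identity of $\cl A$ is a point norm limit
of compositions $\cl A\to\cl B\to\cl A$ of complete contractions. In that case
$\Lambda(\cl A)\le\Lambda(\cl B)$, and $\cl A$ is nuclear if $\cl B$ is. The pair
$(\cl A,\cl A\times_rG)$ always has the CCFP (Theorems~3.1 and 3.2 of \cite{NS}).
We also need the formula
$\Lambda(\cl A\otimes\cl B)=\Lambda(\cl A)\Lambda(\cl B)$, \cite{SS1}.

We write $L^2(\cl X)$ and $J$ for the Hilbert space and the conjugation in the
standard form of a von~Neumann algebra $\cl X$, \cite{H1,T}. An action on $\cl X$
is canonically implemented by unitaries $U_g$ commuting with $J$. A normal
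positive functional $\omega$ is represented by a unique vector $\xi=\xi_\omega$ in
the positive cone, and we put
\begin{equation}\label{eq2.3}
s_\omega(a,b)=\langle aJbJ\xi,\xi\rangle,\qquad a,b\in\cl X.
\end{equation}
If $p$ is the support of $\omega$, then $s_\omega(a,b)=s_\omega(pap,pbp)$. The
range of $pJpJ$ is the standard space of $p\cl Xp$, and $\xi$ is cyclic and
separating there. Its modular operator $\Delta$ satisfies
\begin{equation}\label{eq2.4}
s_\omega(a,b)=\langle a\xi,\Delta^{1/2}b\xi\rangle,\qquad
\omega(bb^*)=\|\Delta^{1/2}b\xi\|^2,\qquad a,b\in p\cl Xp.
\end{equation}
In particular $s_\omega(a,a)\ge0$.

Finally we describe $\Omega$. A {\it test system} is an abelian von~Neumann
algebra $\cl P$, with an action $\beta$ and a faithful normal invariant state
$\tau$, of one of the following two kinds.
\begin{itemize}
\item[(G)] The Gaussian system, for arbitrary $G$ (see \cite{J}). The Gaussian
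algebra of the real Hilbert space $L^2_{\bb R}(G)\otimes\ell^2_{\bb R}$ is
generated by unitaries $w(\zeta)$ with
\[
w(\zeta+\zeta')=w(\zeta)w(\zeta'),\quad \tau(w(\zeta))=e^{-\|\zeta\|^2/2},\quad
\beta_s(w(\zeta))=w((\lambda_s\otimes1)\zeta).
\]
We take two copies $\cl P_0,\cl P_1$ of it and set $\cl P=\cl P_0\ovt\cl P_1$.
\item[(B)] The Bernoulli system, for infinite discrete $G$. Here
$\cl P=L^\infty(\{-1,1\}^G)$ with the uniform product measure, and the coordinate
functions satisfy $\beta_s(r_g)=r_{sg}$. We set $\cl P_0=\cl P_1=\cl P$.
\end{itemize}
In both cases $\cl P_1$ is diffuse. A compact $G$-space $\Omega$ is a {\it test
space} if there is an equivariant unital $*$-homomorphism from $C(\Omega)$ onto a
$w^*$-dense subalgebra of a test system. The elements $\int f(s)\beta_s(x)\,ds$,
with $f\in C_c(G)$ and $x\in\cl P$, have norm continuous orbits and generate a
$w^*$-dense $C^*$-subalgebra. Thus every $G$ has a test space, and a countable
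family of these elements gives a metrizable one when $G$ is second countable.

\section{Amenable actions}\label{sec3}

The factorization below is of the kind used in \cite{EN,BEW} for other permanence
questions. We include the short proof for completeness.

\begin{thm}\label{thm3.1}
If $\alpha$ is an amenable action of $G$ on $\cl A$, then the pair
$(\cl A\times_rG,\ \cl A\otimes K(L^2(G)))$ has the CCFP.
\end{thm}

\begin{proof}
Represent $\cl A\times_rG$ faithfully and non-degenerately on $H$, so that
$\cl A\subseteq B(H)$ and $\alpha$ is implemented by unitaries $u_s$. Let
$\tilde\pi\times\lambda$ be the associated regular representation on $L^2(G,H)$.
Take $\xi_i$ as in (\ref{eq2.2}), and choose $f_i\in C_c(G)$, $0\le f_i\le1$,
equal to $1$ on the support of $\xi_i$. The formula
$(W_ih)(t)=u_t^*\xi_i(t)h$ defines a contraction $W_i\colon H\to L^2(G,H)$. With
$M_f$ denoting multiplication by $f$, set
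\begin{equation}\label{eq3.1}
S_i(x)=M_{f_i}(\tilde\pi\times\lambda)(x)M_{f_i},\qquad T_i(k)=W_i^*kW_i.
\end{equation}
These maps are complete contractions. The operators with kernels in
$C_c(G\times G,\cl A)$ are dense in $\cl A\otimes K(L^2(G))$, and $S_i(x)$ has
such a kernel when $x\in C_c(G,\cl A)$. For any such kernel,
\[
T_i(k)=\iint\xi_i(s)^*u_sk(s,t)u_t^*\xi_i(t)\,ds\,dt\in\cl A\times_rG.
\]
Hence $S_i$ and $T_i$ map between the two algebras in question. Since
$M_{f_i}W_i=W_i$ and
\begin{equation}\label{eq3.2}
W_i^*\tilde\pi(a)\lambda_sW_i=
\Big(\int\xi_i(t)^*a\,\alpha_s(\xi_i(s^{-1}t))\,dt\Big)u_s,
\end{equation}
(\ref{eq2.2}) shows that $T_iS_i(x)\to x$ when $x=\int f(s)au_s\,ds$ with
$f\in C_c(G)$ and $a\in\cl A$. These elements span a dense subspace.
\end{proof}

\begin{cor}\label{cor3.2}
Let $\alpha$ be an amenable action of $G$ on $\cl A$. For any action $\beta$ of
$G$ on a $C^*$-algebra $\cl B$,
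\begin{equation}\label{eq3.3}
\Lambda((\cl A\otimes\cl B)\times_rG)=\Lambda(\cl A)\Lambda(\cl B).
\end{equation}
In particular, (\ref{eq1.1}) holds.
\end{cor}

\begin{proof}
Let $\{e_j\}$ be an approximate identity of $\cl B$. For $b\in\cl B$ we have
$e_jb\beta_s(e_j)\to b$ uniformly for $s$ in compact sets, so the net
$\{\xi_i\otimes e_j\}$ satisfies (\ref{eq2.2}) for the diagonal action. By
Theorem~\ref{thm3.1} and the results quoted in Section~\ref{sec2},
\[
\Lambda(\cl A\otimes\cl B)\le\Lambda((\cl A\otimes\cl B)\times_rG)
\le\Lambda(\cl A\otimes\cl B\otimes K(L^2(G))),
\]
and both ends equal $\Lambda(\cl A)\Lambda(\cl B)$.
\end{proof}

\section{Completely bounded extensions}\label{sec4}

Theorem~\ref{thm4.2} below is essentially due to Haagerup, building on Pisier's
work, \cite{Pi1}, on completely bounded projections; see \cite{Pi2}, the appendix
of \cite{BMO}, and also \cite{CS}. We need a particular formulation, so we give a
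proof. It follows their outline, including Pisier's use of powers and
Woronowicz's maximality principle for self-polar forms, \cite{W}. In place of
complex interpolation we use a discrete version of a variational formula of Pusz
and Woronowicz, \cite{PW}.

\begin{lem}\label{lem4.1}
Let $\Phi\colon\cl X\to\cl Y$ be a completely bounded map between von~Neumann
algebras. For $x_1,\dots,x_n\in\cl X$ and any normal state $\omega$ on $\cl Y$,
\begin{equation}\label{eq4.1}
\sum_is_\omega(\Phi(x_i),\Phi(x_i))\le96\,\|\Phi\|_{cb}^2\,
\Big\|\sum_ix_iJx_iJ\Big\|.
\end{equation}
\end{lem}

\begin{proof}
For a normal positive functional $\psi$ on any von~Neumann algebra, and
$k\in\bb Z$, let
\[
\kappa_k(\psi,x)=\inf\{2^{-k}\psi(a^*a)+2^k\psi(bb^*)\colon\ a+b=x\}.
\]
If $p$ is the support of $\psi$, then $x(1-p)$ can be added to $a$, and $(1-p)xp$
to $b$, at no cost. Compressing $a$ and $b$ by $p$ does not increase the cost.
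Thus we may replace $x$ by $pxp$ and work in the corner. There the vectors
$b\xi_\psi$ form a core for $\Delta^{1/2}$, so (\ref{eq2.4}) and the spectral
theorem give
\[
\kappa_k(\psi,x)=\langle h_k(\Delta)x\xi_\psi,x\xi_\psi\rangle,\qquad
h_k(r)=\frac{r}{2^{-k}+2^kr}.
\]
Writing $h_k(r)=\sqrt r/(v+v^{-1})$ with $v=2^k\sqrt r$, we see that
$\sum_kh_k(r)$ lies between $\sqrt r/3$ and $4\sqrt r$. Hence
\begin{equation}\label{eq4.2}
\tfrac13s_\psi(x,x)\le\sum_{k\in\bb Z}\kappa_k(\psi,x)\le4s_\psi(x,x).
\end{equation}

By scaling, assume that $\|\sum_ix_iJx_iJ\|\le1$. Fix a finite set
$F\subseteq\bb Z$. Let $\cl S$ consist of the arrays $(a_{ik}+b_{ik})$ over
$\cl X$, indexed by $1\le i\le n$ and $k\in F$, for which
\[
\Big\|\sum_{i,k}2^{-k}a_{ik}^*a_{ik}\Big\|\le1,\qquad
\Big\|\sum_{i,k}2^kb_{ik}b_{ik}^*\Big\|\le1.
\]
This set is absolutely convex and $w^*$-compact. Let $f$ be a $w^*$-continuous
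functional with $|f|\le1$ on $\cl S$. Regard the weighted arrays as columns,
respectively rows, in a matrix algebra over $\cl X$, and represent $f$ in each
case by a pair of vectors. This gives normal positive functionals
$\psi_1,\psi_2$ on $\cl X$, of norm at most $1$, such that
\[
|f(a)|^2\le\psi_1\Big(\sum2^{-k}a_{ik}^*a_{ik}\Big),\qquad
|f(b)|^2\le\psi_2\Big(\sum2^kb_{ik}b_{ik}^*\Big)
\]
for all arrays $a$ and $b$. Put $\psi=\psi_1+\psi_2$, and let $x$ be the array
with $x_{ik}=x_i$. Taking the infimum over decompositions $x=a+b$ gives
\[
|f(x)|^2\le2\sum_{i,k}\kappa_k(\psi,x_i)\le8\sum_is_\psi(x_i,x_i)
\le8\psi(1)\le16.
\]
By the bipolar theorem, $x\in4\cl S$. Apply $\Phi$ to a corresponding
decomposition of $x$. Since $\Phi$ has norm at most $\|\Phi\|_{cb}$ on rows and on
columns,
\[
\sum_i\sum_{k\in F}\kappa_k(\omega,\Phi(x_i))\le32\|\Phi\|_{cb}^2.
\]
As $F$ was arbitrary, (\ref{eq4.1}) follows from (\ref{eq4.2}).
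\end{proof}

\begin{thm}\label{thm4.2}
Let $\cl X$ and $\cl Y$ be von~Neumann algebras, let $\cl C$ be a
$C^*$-subalgebra of $\cl X$ containing $1$, and let $m\colon\cl C\to\cl Y$ be a
unital $*$-homomorphism with $w^*$-dense range. Suppose that $m$ has a completely
bounded extension $\Phi\colon\cl X\to\cl Y$. Then there is a unital completely
positive map $\Psi\colon B(L^2(\cl X))\to B(L^2(\cl Y))$ such that
\begin{equation}\label{eq4.3}
\Psi(aJbJ)=m(a)Jm(b)J,\qquad a,b\in\cl C.
\end{equation}
\end{thm}

\begin{proof}
Define $*$-representations of the algebraic tensor product
$\cl C\odot\overline{\cl C}$ by $\pi_1(a\otimes\bar b)=aJbJ$ and
$\pi_2(a\otimes\bar b)=m(a)Jm(b)J$. Fix a normal state $\omega$ on $\cl Y$, with
vector $\xi$. We will find a state $f$ on $B(L^2(\cl X))$ such that
\begin{equation}\label{eq4.4}
\langle\pi_2(t)\xi,\xi\rangle=f(\pi_1(t)),\qquad t\in\cl C\odot\overline{\cl C}.
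\end{equation}
This suffices. Indeed, it bounds the norm of $\pi_2(t)$ on the cyclic subspace of
$\xi$ by $\|\pi_1(t)\|$. The vectors $\xi$ span $L^2(\cl Y)$, so
$\|\pi_2(t)\|\le\|\pi_1(t)\|$, and Arveson's extension theorem produces $\Psi$.

The finite sums $\sum c_i\otimes\bar c_i$ form a cone $\cl K$ which contains $1$
and is closed under products and adjoints. Given $t\in\cl K$, let
$h=\frac12(t+t^*)+R$, where $R>0$ is so large that $\pi_1(h)$ and $\pi_2(h)$ are
positive. Each $h^k$ lies in $\cl K$, so by Lemma~\ref{lem4.1}
\[
\langle\pi_2(h)\xi,\xi\rangle^k\le\langle\pi_2(h^k)\xi,\xi\rangle
\le96\|\Phi\|_{cb}^2\|\pi_1(h)\|^k.
\]
Take $k$th roots, let $k\to\infty$, and subtract $R$. We find that the real number
$\langle\pi_2(t)\xi,\xi\rangle$ is at most the largest point of the spectrum of
$\operatorname{Re}\pi_1(t)$. The convex cone
\[
\{\operatorname{Re}\pi_1(t)-\langle\pi_2(t)\xi,\xi\rangle1\colon\ t\in\cl K\}
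\]
therefore contains no negative invertible operator. By the Hahn--Banach theorem,
some state $f$ on $B(L^2(\cl X))$ is non-negative on it. After averaging $f$ with
the state $T\mapsto\overline{f(JTJ)}$, we may assume that $f(cJcJ)$ is real for
all $c\in\cl C$. Then
\[
q(a,b)=f(aJbJ),\qquad s(a,b)=s_\omega(m(a),m(b))
\]
are Hermitian forms on $\cl C$, and $q-s$ is positive semidefinite. Since
$q(1,1)=s(1,1)$, we have $q(a,1)=s(a,1)=\omega(m(a))$ for all $a$. The
Cauchy--Schwarz inequality for $f$ now gives
\begin{equation}\label{eq4.5}
|q(a,b)|^2\le q(a^*a,1)\,q(1,bb^*)=\omega(m(a^*a))\,\omega(m(bb^*)).
\end{equation}

It remains to prove that $s-q$ is also positive semidefinite, for then $q=s$,
which is (\ref{eq4.4}). By (\ref{eq4.5}) and Kaplansky's density theorem, $q$
descends to $m(\cl C)$ and extends to a Hermitian form on $\cl Y$ with
$|q(a,b)|^2\le\omega(a^*a)\omega(bb^*)$. Let $p$ be the support of $\omega$. This
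inequality and the symmetry of $q$ show that $q$ vanishes when either argument
lies in $\cl Y(1-p)$ or $(1-p)\cl Y$. Thus $q(a,b)=q(pap,pbp)$, and we may work in
$p\cl Yp$. By (\ref{eq2.4}), there is a contraction $T$ on its standard space with
\[
q(a,b)=\langle Ta\xi,\Delta^{1/2}b\xi\rangle,\qquad a,b\in p\cl Yp.
\]
Because $q$ is Hermitian, this also equals
$\langle T^*\Delta^{1/2}a\xi,b\xi\rangle$. Since $p\cl Yp\,\xi$ is a core for
$\Delta^{1/2}$, it follows that $\Delta^{1/2}T\zeta=T^*\Delta^{1/2}\zeta$ on the
domain of $\Delta^{1/2}$. Hence
$\|\Delta^{1/2}T\zeta\|\le\|\Delta^{1/2}\zeta\|$, and the Heinz inequality gives
$\|\Delta^{1/4}T\zeta\|\le\|\Delta^{1/4}\zeta\|$. Consequently
\[
q(a,a)=\langle\Delta^{1/4}Ta\xi,\Delta^{1/4}a\xi\rangle
\le\|\Delta^{1/4}a\xi\|^2=s_\omega(a,a),
\]
as required.
\end{proof}

\begin{cor}\label{cor4.3}
In the situation of Theorem~\ref{thm4.2}, suppose that a discrete group $\Gamma$
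acts on $\cl X$ and $\cl Y$, that $\cl C$ is invariant, and that $\Phi$ is
equivariant. Then there is a unital completely positive map
$\Psi\colon B(L^2(\cl X))\to B(L^2(\cl Y))$ such that
\begin{itemize}
\item[(1)] $\Psi(c)=m(c)$ for $c\in\cl C$;
\item[(2)] $\Psi(JdJ)=Jm(d)J$ for each $d\in\cl C$ which is fixed by $\Gamma$;
\item[(3)] $\Psi(U_gTU_g^*)=U_g\Psi(T)U_g^*$ for $g\in\Gamma$ and
$T\in B(L^2(\cl X))$.
\end{itemize}
\end{cor}

\begin{proof}
Denote both actions by $\theta$. In the regular representation, $\cl X\ovx\Gamma$
consists of the bounded matrices $[x_{s,t}]$ over $\cl X$ with
$x_{sg,tg}=\theta_{g^{-1}}(x_{s,t})$. Applying $\Phi$ to each entry therefore
gives a completely bounded map $\cl X\ovx\Gamma\to\cl Y\ovx\Gamma$. It sends
$xv_g$ to $\Phi(x)v_g$, where the $v_g$ are the canonical unitaries, so it
restricts to a $*$-homomorphism of $\cl C\times_r\Gamma$ with $w^*$-dense range.
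Let $\widetilde\Psi$ be the map which Theorem~\ref{thm4.2} provides for these
crossed products.

The standard form of $\cl X\ovx\Gamma$ is realized on
$\ell^2(\Gamma)\otimes L^2(\cl X)$, with $x$ acting as $1\otimes x$, $v_g$ as
$\lambda_g\otimes U_g$, and conjugation
$\tilde J(\delta_h\otimes\zeta)=\delta_{h^{-1}}\otimes U_h^*J\zeta$. The same
holds for $\cl Y$. Direct calculation gives
\begin{equation}\label{eq4.6}
\tilde Jx\tilde J(\delta_h\otimes\zeta)=\delta_h\otimes J\theta_h(x)J\zeta,\qquad
v_g\tilde Jv_g\tilde J(\delta_h\otimes\zeta)=\delta_{ghg^{-1}}\otimes U_g\zeta.
\end{equation}
Let $\Psi(T)$ be the compression of $\widetilde\Psi(1\otimes T)$ to
$\delta_e\otimes L^2(\cl Y)$. Then (1) is clear, and (2) follows from the first
formula in (\ref{eq4.6}). The unitary $v_g\tilde Jv_g\tilde J$ lies in the
multiplicative domain of $\widetilde\Psi$ and conjugates $1\otimes T$ to
$1\otimes U_gTU_g^*$. Its image preserves $\delta_e\otimes L^2(\cl Y)$ and acts
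there as $U_g$. This proves (3).
\end{proof}

\section{Non-amenable actions}\label{sec5}

We use two properties of test systems. The first is a form of freeness, and it
will take the place of discreteness of the group. Let $e_0$ denote the projection
of $L^2(\cl P_1)$ onto the constants.

\begin{lem}\label{lem5.1}
Let $\cl P$ be a test system.
\begin{itemize}
\item[(1)] The von~Neumann algebra generated by $\pi(\cl P_0)$ and
$1\otimes\cl P_0$ contains $L^\infty(G)\otimes1$.
\item[(2)] For some Hilbert space $H_0$ there is an operator
$V\colon L^2(\cl P_1)\to L^2(G)\otimes H_0$ with $V^*V=1-e_0$ and
$VU_g=(\lambda_g\otimes1)V$ for all $g\in G$.
\end{itemize}
\end{lem}

\begin{proof}
(1) In case (G), take $\xi,\eta\in L^2_{\bb R}(G)$ and an orthonormal sequence
$\{\delta_k\}$ in $\ell^2_{\bb R}$. The product
$\pi(w(\xi\otimes\delta_k))(1\otimes w(\eta\otimes\delta_k))$ is the function
$t\mapsto w((\lambda_{t^{-1}}\xi+\eta)\otimes\delta_k)$. If $\zeta_k\to0$ weakly
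and $\|\zeta_k\|=c$, then $w(\zeta_k)\to e^{-c^2/2}1$ in the $w^*$-topology, as
one sees by pairing with each $w(\zeta)$. By dominated convergence, our products
converge in the $w^*$-topology to the scalar function
\[
t\mapsto\exp(-\tfrac12\|\lambda_{t^{-1}}\xi+\eta\|^2).
\]
Taking logarithms, the algebra contains every coefficient
$t\mapsto\langle\xi,\lambda_t\eta\rangle$. These span a $w^*$-dense subspace of
$L^\infty(G)$.

In case (B), fix $s\in G$ and distinct elements $g_1,g_2,\dots$ of $G$. The
product $\pi(r_{sg_k})(1\otimes r_{g_k})$ has the value $r_{t^{-1}sg_k}r_{g_k}$ at
$t$. This is $1$ if $t=s$. Otherwise it is a Walsh function which occurs for at
most two values of $k$, so it tends weakly to $0$. The $w^*$-limit of the products
is thus $\delta_s\otimes1$.

(2) In case (G), the chaos decomposition embeds the orthogonal complement of the
constants equivariantly in $\bigoplus_{n\ge1}(L^2(G)\otimes\ell^2)^{\otimes n}$.
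This is a multiple of $\lambda$ by Fell's absorption principle. In case (B), $G$
permutes the non-constant Walsh functions with finite stabilizers, so their closed
span also embeds in a multiple of $\lambda$. In either case, extend the embedding
by $0$ on the constants.
\end{proof}

Now let $G$ act on a von~Neumann algebra $\cl N$ with center $\cl Z$, and let
$\cl P$ be a test system. Write $\gamma$ for the diagonal action on
$\cl Q=\cl N\ovt\cl P$, and put
\begin{equation}\label{eq5.1}
\cl W=\cl Z\ovt\cl P,\qquad \cl M=\cl Q\ovx G,\qquad \cl Y=B(L^2(G))\ovt\cl Q.
\end{equation}
We identify $\cl W$ with the center $1\otimes\cl W$ of $\cl Y$. The action
$\theta$ of (\ref{eq2.1}) fixes $\cl M$ pointwise and restricts to $\gamma$ on
$\cl W$. We note that
\begin{equation}\label{eq5.2}
(\cl M\cup(1\otimes\cl P_0))''=\cl Y.
\end{equation}
Indeed, the left-hand side contains $\lambda(G)$ and, by Lemma~\ref{lem5.1},
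$L^\infty(G)\otimes1$, so it contains $B(L^2(G))\otimes1$. It then contains the
slices $1\otimes\int f(t)\gamma_{t^{-1}}(x)\,dt$ of each $\pi(x)$, and these are
$w^*$-dense in $1\otimes\cl Q$.

\begin{thm}\label{thm5.2}
Let $\cl D$ be a unital $C^*$-algebra, and let $\sigma\colon\cl D\to\cl M$ be a
unital $*$-homomorphism with $w^*$-dense range. Suppose that
\begin{itemize}
\item[(i)] for each $s\in G$ there is a unitary $u_s\in\cl D$ with
$\sigma(u_s)=\lambda_s$;
\item[(ii)] there is a unital abelian $C^*$-subalgebra $\cl B\subseteq\cl D$ with
$\sigma(\cl B)''=\pi(\cl P)$;
\item[(iii)] for some $K<\infty$, $\sigma$ is a point $w^*$-limit of finite rank
maps $\cl D\to\cl M$ of norm at most $K$.
\end{itemize}
Then the action of $G$ on $\cl N$ is amenable.
\end{thm}

\begin{proof}
We may assume that $G$ is not compact. Let $\cl X=\cl D^{**}\ovt\cl W$, with the
action $I\otimes\gamma$, and let $\cl C=\cl D\otimes\cl W$. Since $\cl W$ is
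abelian and central in $\cl Y$, there is an equivariant $*$-homomorphism
$m\colon\cl C\to\cl Y$ with $m(d\otimes z)=\sigma(d)z$. Its range is $w^*$-dense
by (\ref{eq5.2}). The proof has four steps.

\medskip
\noindent{\it Step 1: a bounded extension of $m$.} Let $\cl E$ be the set of
equivariant $\cl W$-module maps $\cl X\to\cl Y$ which extend $m$ and have norm at
most $K$. It is convex, and compact in the point $w^*$-topology.

Consider a finite rank map $\phi=\sum_jf_j(\cdot)y_j$ of norm at most $K$, where
$f_j\in\cl D^*$ and $y_j\in\cl M$. Using slice maps, define
\begin{equation}\label{eq5.3}
\Phi_\phi(X)=\sum_jy_jz_j,\qquad z_j=(f_j\otimes I)(X)\in\cl W,\quad X\in\cl X.
\end{equation}
This is a $\cl W$-module map, and it is equivariant because each $y_j$ is fixed
by $\theta$. As $\cl W$ is abelian, the norm of $\cl M\otimes\cl W$ is the
injective Banach space tensor norm. Hence, with $f$ ranging over the unit ball of
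$\cl M^*$,
\[
\|\Phi_\phi(X)\|\le\Big\|\sum_jy_j\otimes z_j\Big\|
=\sup_f\|((f\circ\phi)\otimes I)(X)\|\le K\|X\|.
\]
Since $\Phi_\phi(d\otimes z)=\phi(d)z$, any cluster point of these maps as
$\phi\to\sigma$ lies in $\cl E$. Thus $\cl E$ is not empty.

For unitaries $u,v\in\cl D$, the operation which replaces $\Phi$ by the map
\begin{equation}\label{eq5.4}
X\mapsto\sigma(u)^*\Phi(uXv)\sigma(v)^*
\end{equation}
is affine and continuous, and it preserves $\cl E$. These operations commute when
$u,v\in\cl B$. By the Markov--Kakutani theorem they have a common fixed point
$\Phi_0\in\cl E$, and $\Phi_0$ is then a bimodule map over $\cl B\otimes\cl W$.

\medskip
\noindent{\it Step 2: a completely bounded extension.} This step is in the spirit
of the automatic complete boundedness arguments of \cite{S,CW}. Choose an
ultrafilter on $G$ containing the complement of every compact set. Taking
$w^*$-limits along it, define
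\begin{equation}\label{eq5.5}
\Phi(X)=\lim_s\lim_t\lambda_s^*\Phi_0(u_sXu_t^*)\lambda_t.
\end{equation}
Then $\Phi\in\cl E$ by (\ref{eq5.4}), and we claim that $\|\Phi\|_{cb}\le K$.

Let $\cl Q$ act on $H$. Fix $\vp>0$, a matrix $[X_{ij}]\in M_n(\cl X)$ of norm at
most $1$, and vectors $\xi_j,\eta_i\in L^2(G,H)$ which vanish outside a compact
set $F$ and satisfy $\sum\|\xi_j\|^2=\sum\|\eta_i\|^2=1$. Put
\[
c_{ij}(s,t)=\langle\Phi_0(u_sX_{ij}u_t^*)\lambda_t\xi_j,\lambda_s\eta_i\rangle,
\qquad c_{ij}=\langle\Phi(X_{ij})\xi_j,\eta_i\rangle.
\]
Choose $s_1,\dots,s_n$ in turn so that the sets $s_iF$ are disjoint and
$|\lim_tc_{ij}(s_i,t)-c_{ij}|<\vp$ for all $i,j$. Then choose $t_1,\dots,t_n$ in
turn so that the sets $t_jF$ are disjoint and
\begin{equation}\label{eq5.6}
|c_{ij}(s_i,t_j)-c_{ij}|<\vp,\qquad1\le i,j\le n.
\end{equation}
Each choice is possible, since it only requires a point in the intersection of
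finitely many members of the ultrafilter.

Let $(a_i)$ be a row and $(b_j)$ a column over $\cl B\otimes\cl W$, both of norm
at most $1$. The element $\sum a_iu_{s_i}X_{ij}u_{t_j}^*b_j$ has norm at most $1$,
so the bimodule property gives
\begin{equation}\label{eq5.7}
\Big\|\sum_{i,j}m(a_i)\,\Phi_0(u_{s_i}X_{ij}u_{t_j}^*)\,m(b_j)\Big\|\le K.
\end{equation}
By (ii) and Lemma~\ref{lem5.1}, the $w^*$-closure of $m(\cl B\otimes\cl W)$
contains $L^\infty(G)\otimes1$. Kaplansky's density theorem therefore lets us
replace $m(a_i)$ and $m(b_j)$ in (\ref{eq5.7}) by the characteristic functions of
$s_iF$ and $t_jF$. Pairing the resulting operator with the unit vectors
$\sum\lambda_{t_j}\xi_j$ and $\sum\lambda_{s_i}\eta_i$, we obtain
$|\sum c_{ij}(s_i,t_j)|\le K$. By (\ref{eq5.6}), $|\sum c_{ij}|\le K+n^2\vp$.
Compactly supported vectors are dense, so the claim follows.

\medskip
\noindent{\it Step 3: a map into the center.} We now construct an equivariant
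unital completely positive map
\begin{equation}\label{eq5.8}
E\colon\ \cl Z\ovt B(L^2(\cl P_1))\to\cl W
\end{equation}
which is the identity on $\cl Z\ovt\cl P_1$. Apply Corollary~\ref{cor4.3} to
$\Phi$, treating $G$ as a discrete group. We have
$L^2(\cl X)=L^2(\cl D^{**})\otimes L^2(\cl W)$, so we may define
\[
\Psi_0\colon B(L^2(\cl W))\to B(L^2(\cl Y)),\qquad\Psi_0(T)=\Psi(1\otimes T).
\]
This map is equivariant and is the identity on $\cl W$. The algebras $\cl D$ and
$J\cl DJ$ commute with $1\otimes T$, and they lie in the multiplicative domain of
$\Psi$ by parts (1) and (2) of the corollary. Hence the range of $\Psi_0$ commutes
with $\cl M$ and with $J\cl MJ$.

In case (G), $L^2(\cl W)=L^2(\cl Z)\otimes L^2(\cl P_0)\otimes L^2(\cl P_1)$, and
each $T\in\cl Z\ovt B(L^2(\cl P_1))$ acts on this space commuting with $\cl P_0$.
So $\Psi_0(T)$ commutes with $1\otimes\cl P_0$, which equals
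$J(1\otimes\cl P_0)J$ because it is central in $\cl Y$. By (\ref{eq5.2}),
$\Psi_0(T)$ commutes with both $\cl Y$ and $J\cl YJ=\cl Y'$, and so lies in the
center $\cl W$. We take $E$ to be the restriction of $\Psi_0$.

In case (B), let $p=\delta_e\otimes1\in\ell^\infty(G)\ovt\cl Q$. The range of
$pJpJ$ is the standard space of $p\cl Yp=\cl Q$. For $x\in\cl Q$, the operators
$\pi(x)$ and $J\pi(x)J$ are reduced by this subspace and act on it as $x$ and
$JxJ$. The compression $E(T)$ of $\Psi_0(T)$ to it therefore commutes with $\cl Q$
and $J\cl QJ$, and so lies in $\cl W$. Clearly $E$ is the identity on $\cl W$. The
unitary $R_g=\lambda_gJ\lambda_gJU_g$ commutes with $J$ and implements
$\Ad(\lambda_g\rho_g)\otimes\gamma_g$, an automorphism which fixes $p$ and
restricts to $\gamma_g$ on $p\cl Yp$. Since $\lambda_gJ\lambda_gJ$ commutes with
the range of $\Psi_0$, we have $R_g\Psi_0(T)R_g^*=\Psi_0(U_gTU_g^*)$. Compressing
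this equation shows that $E$ is equivariant.

\medskip
\noindent{\it Step 4: amenability.} The map $E$ is a bimodule map over
$\cl Z\ovt\cl P_1$, and its range is abelian. Since $\cl P_1$ is diffuse, it
contains, for each $k$, projections $p_1,\dots,p_k$ with sum $1$ and
$\tau(p_i)=1/k$. Then
\begin{equation}\label{eq5.9}
\|E(1\otimes e_0)\|=\Big\|E\Big(1\otimes\sum_ip_ie_0p_i\Big)\Big\|
\le\max_i\|p_ie_0p_i\|=1/k.
\end{equation}
Thus $E(1\otimes e_0)=0$. With $V$ as in Lemma~\ref{lem5.1}, the formula
\[
\Theta(f\otimes z)=z\otimes V^*(f\otimes1)V
\]
defines an equivariant normal completely positive map from
$L^\infty(G)\ovt\cl Z$ to $\cl Z\ovt B(L^2(\cl P_1))$. For $z\in\cl Z$,
\[
E(\Theta(1\otimes z))=E(z\otimes(1-e_0))=z\otimes1.
\]
Since $\tau$ is invariant, $(I\otimes\tau)\circ E\circ\Theta$ is an equivariant
conditional expectation of $L^\infty(G)\ovt\cl Z$ onto $\cl Z$.
\end{proof}

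Combining this with Section~\ref{sec3} gives the main result.

\begin{thm}\label{thm5.3}
Let $G$ be a locally compact group, let $\Omega$ be a test space for $G$, and let
$\alpha$ be an action of $G$ on a $C^*$-algebra $\cl A$.
\begin{itemize}
\item[(1)] If $\alpha$ is amenable, then
\begin{equation}\label{eq5.10}
\Lambda((\cl A\otimes C(\Omega))\times_rG)=\Lambda(\cl A\times_rG)=\Lambda(\cl A).
\end{equation}
\item[(2)] If $\alpha$ is not amenable, then neither the reduced nor the full
crossed product of $\cl A\otimes C(\Omega)$ by $G$ has the BAP.
\end{itemize}
\end{thm}

\begin{proof}
Part (1) is contained in Corollary~\ref{cor3.2}. For (2), let $\cl D_0$ be either
crossed product, and suppose that finite rank maps $\phi_n$ of norm at most $K$
converge pointwise to its identity. Take $\cl N=\cl A''_\alpha$ in (\ref{eq5.1}).
The canonical map $j\colon\cl A\otimes C(\Omega)\to\cl Q$ is equivariant and has
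$w^*$-dense range. The regular covariant pair $(\pi\circ j,\lambda)$ integrates to
a non-degenerate $*$-homomorphism $\sigma\colon\cl D_0\to\cl M$ with $w^*$-dense
range. Extend $\sigma$ to the multiplier algebra $\cl D$ of $\cl D_0$.

The canonical images of $G$ and $C(\Omega)$ in $\cl D$ give (i) and (ii) of
Theorem~\ref{thm5.2}. If $\{e_i\}$ is an approximate identity of $\cl D_0$, then
the maps $d\mapsto\sigma(\phi_n(e_id))$ have finite rank and norm at most $K$.
Letting first $n$ and then $i$ increase shows that $\sigma$ is in their point
$w^*$-closure, which gives (iii). Thus the action on $\cl A''_\alpha$ is amenable.
\end{proof}

\begin{cor}\label{cor5.4}
For an action $\alpha$ of $G$ on a $C^*$-algebra $\cl A$ with the CBAP, the
following are equivalent:
\begin{itemize}
\item[(1)] $\alpha$ is amenable;
\item[(2)] $\Lambda((\cl A\otimes\cl B)\times_rG)=\Lambda(\cl A)\Lambda(\cl B)$
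for every action of $G$ on a $C^*$-algebra $\cl B$;
\item[(3)] $(\cl A\otimes C(\Omega))\times_rG$ has the CBAP;
\item[(4)] $(\cl A\otimes C(\Omega))\times_rG$ has the BAP.
\end{itemize}
If $\cl A$ is nuclear, they are also equivalent to nuclearity of
$(\cl A\otimes C(\Omega))\times_rG$.
\end{cor}

\begin{proof}
Corollary~\ref{cor3.2} gives (1)$\Rightarrow$(2), the implications
(2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate, and Theorem~\ref{thm5.3} gives
(4)$\Rightarrow$(1). If $\cl A$ is nuclear and (1) holds, then the crossed product
is nuclear by Theorem~\ref{thm3.1}, applied to the diagonal action. Nuclear
$C^*$-algebras have the CBAP.
\end{proof}

\begin{cor}\label{cor5.5}
For a locally compact group $G$, the following are equivalent:
\begin{itemize}
\item[(1)] $G$ is amenable;
\item[(2)] $\Lambda(\cl A\times_rG)=\Lambda(\cl A)$ for every action of $G$;
\item[(3)] $\Lambda(\cl A\times_\delta G)=\Lambda(\cl A)$ for every non-degenerate
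reduced coaction $\delta$ of $G$;
\item[(4)] $C(X)\times_rG$ has the BAP for every compact $G$-space $X$.
\end{itemize}
\end{cor}

\begin{proof}
That (1) implies (2) and (3) is Corollaries~4.2 and 4.3 of \cite{NS}, and (2)
implies (4). By Theorem~\ref{thm5.3} with $\cl A=\bb C$, (4) implies (1). Now
assume (3), and apply it to the dual coaction on $C(X)\times_rG$. By the duality
theorem of Imai and Takai, \cite{IT}, the resulting crossed product is
$C(X)\otimes K(L^2(G))$. Hence $\Lambda(C(X)\times_rG)=1$, and (4) holds.
\end{proof}

\begin{rem}\label{rem5.6}
Theorem~\ref{thm5.2} also applies with $\cl D=\cl M$ and $\sigma$ the identity.
Thus, if an action on a von~Neumann algebra $\cl N$ is not amenable, then
$(\cl N\ovt\cl P)\ovx G$ fails the $w^*$-CBAP. Its predual fails the BAP as well,
since the adjoints of bounded finite rank approximations would satisfy (iii).
\end{rem}

\section{Concluding remarks}\label{sec6}

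The factor $C(\Omega)$ cannot be omitted from Theorem~\ref{thm5.3}~(2). The free
group $\bb F_2$ has $\Lambda(C^*_r(\bb F_2))=1$, \cite{DH}, so its action on
$\bb C$ satisfies (\ref{eq1.1}) without being amenable. Amenability is
characterized by the persistence of (\ref{eq1.1}) under tensor products, as in
Corollary~\ref{cor5.4}. Our results give no formula for $\Lambda(\cl A\times_rG)$
for an individual non-amenable action.

The uniform bound on the approximating maps is also essential. Suzuki, \cite{Su},
proved that reduced crossed products preserve the strong operator approximation
property whenever the locally compact group has the approximation property of
Haagerup and Kraus, \cite{HK}. That class contains $\bb F_2$ and many other
non-amenable groups, so Corollary~\ref{cor5.5} has no analogue for unbounded
approximations.

When $G$ is second countable, the test algebra can be made simple. Choose a
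metrizable test space with $C(\Omega)\subseteq\cl P$, and let
$H=L^2(\cl P)\otimes\ell^2$. This is a faithful covariant representation of
$C(\Omega)$ whose range contains no non-zero compact operator. Let $\cl T$ be the
Toeplitz--Pimsner algebra of the correspondence $H\otimes C(\Omega)$. It is unital
and separable, and it is simple and nuclear by Kumjian's theorem, \cite{Ku}. The
group acts on $\cl T$, and the vacuum expectation onto $C(\Omega)$ is equivariant
(compare the construction in \cite{OS}). Kirchberg's theorem, \cite{KP}, gives
$\cl T\otimes\cl O_2\cong\cl O_2$. We thus obtain an action on $\cl O_2$, and
equivariant unital completely positive maps $C(\Omega)\to\cl O_2\to C(\Omega)$
whose composition is the identity. Such maps induce complete contractions of
reduced crossed products, so $(\cl A\otimes C(\Omega))\times_rG$ is contractively
complemented in $(\cl A\otimes\cl O_2)\times_rG$. The BAP passes to complemented
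subspaces. Together with Corollary~\ref{cor3.2}, this shows that (\ref{eq1.2}) and
Corollary~\ref{cor5.4} remain true with this one action on $\cl O_2$ in place of
$C(\Omega)$.

\end{document}
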